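\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\title[Localization of concentrated vortex rings]{A short proof of the localization of concentrated vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an ideal axisymmetric fluid without swirl whose vorticity initially forms $N$ separated rings, with thickness $\eps$ and circulation proportional to $|\log\eps|^{-1}$. Butt\`a and Marchioro proved that, during a time interval independent of $\eps$, the rings keep their supports localized and translate uniformly in the limit $\eps\to0$. We give a short proof of their theorem. The supports are confined by one Gronwall estimate for an exponential moment. The motion then follows from the conservation of the total energy and a Gronwall estimate for a quadratic moment.
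\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and main result}
\label{sec:1}

This paper concerns the motion of several thin coaxial vortex rings in an incompressible inviscid fluid. Our purpose is to give a short and self-contained proof of the main theorem of Butt\`a and Marchioro \cite{BuM}.

The fluid has unit density, fills $\mathbb R^3$, is at rest at infinity, and is axisymmetric without swirl. In cylindrical coordinates $(z,r,\theta)$, its state is described by the angular component $\omega$ of the vorticity, which is a function on the half-plane
\[
\Pi:=\{x=(x_1,x_2)=(z,r)\colon x_2>0\}\,.
\]
With $\nabla^\perp:=(\partial_{x_2},-\partial_{x_1})$, the velocity $u=(u_z,u_r)$ is given by
\begin{equation}
\label{u}
u(x,t)=\frac1{x_2}\nabla^\perp\Psi(x,t)\,,\qquad \Psi(x,t)=\int\!\rmd y\,S(x,y)\,\omega(y,t)\,,
\end{equation}
where
\begin{equation}
\label{S}
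S(x,y)=\frac{x_2y_2}{2\pi}\int_0^\pi\!\rmd\theta\,\frac{\cos\theta}{\sqrt{|x-y|^2+2x_2y_2(1-\cos\theta)}}\,.
\end{equation}
The Euler equations state that $\omega/x_2$ is transported by the flow $X_t$ of $u$,
\begin{equation}
\label{flow}
\frac{\rmd}{\rmd t}X_t(x)=u(X_t(x),t)\,,\quad X_0(x)=x\,,\qquad \frac{\omega(X_t(x),t)}{(X_t(x))_2}=\frac{\omega(x,0)}{x_2}\,.
\end{equation}
We take for granted the classical well-posedness theory \cite{UY,Dan}. If $\omega(\cdot,0)$ is bounded and compactly supported in $\Pi$, then Eqs.~\eqref{u} and \eqref{flow} have a unique global solution. The velocity $u$ and the flow $X_t(x)$ are continuous in $(x,t)$, and each $X_t$ is a homeomorphism of $\Pi$ that preserves the measure $x_2\,\rmd x$.

Let $\Sigma(\zeta|\rho)$ be the open disk with center $\zeta$ and radius $\rho$. We fix distinct points $\zeta^i=(z_i,r_i)\in\Pi$ and real numbers $a_i$, $i=1,\ldots,N$, and a constant $M>0$. For small $\eps$, the initial vorticity is
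\begin{equation}
\label{in}
\omega_\eps(x,0)=\sum_{i=1}^N\omega_{i,\eps}(x,0)\,,\qquad \supp\omega_{i,\eps}(\cdot,0)\subset\Sigma(\zeta^i|\eps)\,,
\end{equation}
where each $\omega_{i,\eps}(\cdot,0)$ has a definite sign, which may depend on $i$, and
\begin{equation}
\label{ai}
|\log\eps|\int\!\rmd x\,\omega_{i,\eps}(x,0)=a_i\,,\qquad |\omega_{i,\eps}(x,0)|\le\frac{M}{\eps^2|\log\eps|}\,.
\end{equation}
The $i$th ring at time $t$, denoted by $\omega_{i,\eps}(\cdot,t)$, is obtained from $\omega_{i,\eps}(\cdot,0)$ by the transport rule in \eqref{flow}. Its support is denoted by $\Lambda_{i,\eps}(t)$, so that $\Lambda_{i,\eps}(t)=X_t(\Lambda_{i,\eps}(0))$.

In this scaling a thin steady ring has a finite limiting speed \cite{Fr70}. Benedetto, Caglioti, and Marchioro \cite{BCM00} showed that a single ring of arbitrary profile stays concentrated and travels at the same speed. With several rings one must also prevent filaments of one ring from approaching another. This was achieved in \cite{BuM}, whose result is the following.

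\begin{theorem}
\label{thm:1}
Let the initial data satisfy \eqref{in} and \eqref{ai}, and set
\[
\zeta^i(t):=\zeta^i+v_it\,e_1\,,\qquad v_i:=\frac{a_i}{4\pi r_i}\,,\qquad e_1:=(1,0)\,.
\]
Let $R>0$ be such that the closed disks $\overline{\Sigma(\zeta^i|R)}$ are pairwise disjoint. Then there are $\eps_R\in(0,1)$ and $T_R>0$ with the following properties, for all $t\in[0,T_R]$ and $i=1,\ldots,N$.
\begin{itemize}
\item[(1)] The disks $\Sigma(\zeta^i(t)|R)$ are pairwise disjoint, and $\Lambda_{i,\eps}(t)\subseteq\Sigma(\zeta^i(t)|R)$ for every $\eps\in(0,\eps_R]$.
\item[(2)] There are radii $R_\eps\to0$ and points $\zeta^{i,\eps}(t)\in\Pi$ converging to $\zeta^i(t)$ as $\eps\to0$, such that
\[
\lim_{\eps\to0}|\log\eps|\int_{\Sigma(\zeta^{i,\eps}(t)|R_\eps)}\!\rmd x\,\omega_{i,\eps}(x,t)=a_i\,.
\]
\end{itemize}
\end{theorem}

The proof in \cite{BuM} starts from a single ring in an external field. The concentration result of \cite{BCM00} is extended to that system and yields a bound on the moment of inertia. This bound is used in an iteration over about $|\log\eps|$ cut-off radii, which shows that very little vorticity lies far from the center. The iterative method goes back to the planar theory \cite{MaP93,Mar94}. Refined versions of it give a radial localization for all finite times when the radii $r_i$ are distinct \cite{BCM22}, and apply to the lake equations \cite{HLM} and to leapfrogging rings \cite{BCM25,DHLM}. For a single ring, a global in time description is given in \cite{GJZ}.

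Our starting point is that item (1) requires neither the energy nor any concentration estimate. Let $\lambda=|\log\eps|$. The velocity on a ring is a bounded field plus a planar field with circulation of order $1/\lambda$. In the evolution of a moment of the vorticity, the bounded field involves one derivative of the weight, and the planar field, after symmetrization, involves two. For a weight that grows like $e^{\kappa|x|}$ the moment thus grows at a rate of order $\kappa+\kappa^2/\lambda$. If $\kappa$ is a multiple of $\lambda$, both terms are of order $\lambda$. For short times, this makes the vorticity far from $\zeta^i$ as small as a power of $\eps$, which is enough to confine the support.

Once the supports are separated, the conservation of the total energy shows that the bounded field is close, on average, to $a_ie_1/(4\pi x_2)$. A Gronwall estimate for the second moment about $\zeta^i(t)$ then gives the concentration and the law of motion together. The argument uses no auxiliary system, no center of vorticity, and no iteration.

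Several ingredients come from earlier work. The symmetrization of the planar kernel, the use of a second moment, and the passage from a small tail to a bound on the support are due to Marchioro and Pulvirenti \cite{MaP93,Mar94}. Exponential weights and moments of high order were used for planar confinement by Iftimie, Sideris, and Gamblin \cite{ISG}; see also \cite{CFW}. The idea of deducing concentration from the energy is that of \cite{Tur,BCM00}, and the total energy of several rings is used to bound a logarithmic moment in \cite{BCM25}. A moment in the translating frame is combined with the energy in \cite{GJZ}. What we add is the choice of the exponential moment at the scale $1/\lambda$, and the reorganization of the proof that it permits. No estimate from these papers is used below.

The paper is organized as follows. In Section \ref{sec:2} we decompose the velocity, state two propositions, and deduce Theorem \ref{thm:1} from them. The propositions are proved in Section \ref{sec:3}. Section \ref{sec:4} contains some comments. Two classical facts, the expansion of $S$ and the conservation of energy, are proved in Appendix \ref{app:a}.

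\section{Proof of the main result}
\label{sec:2}

\subsection{Preliminaries}
\label{sec:2.1}

Given $R$ as in Theorem \ref{thm:1}, we set
\[
\rho:=\frac14\min\{R,r_1,\ldots,r_N\}\,,\qquad D_i:=\overline{\Sigma(\zeta^i|3\rho)}\,,\qquad \eps_R:=\min\{\rho,e^{-1}\}\,.
\]
The disks $D_i$ are disjoint compact subsets of $\{x_2\ge\rho\}$. From now on $\eps\in(0,\eps_R]$ and $\lambda:=|\log\eps|$, so that $\lambda\ge1$ and $\lambda\eps\le1$. The letter $C$, and the constants implicit in $O(\cdot)$, depend only on $R$, $M$, and the parameters $a_j$, $\zeta^j$. In particular they do not depend on $\eps$ or $t$.

If $a_i=0$ then $\omega_{i,\eps}=0$, and we omit this ring from all the estimates. For the other rings we define
\[
\mu_i(x,t):=\frac{\lambda}{a_i}\,\omega_{i,\eps}(x,t)\,.
\]
Since $X_t$ preserves $x_2\,\rmd x$ and transports $\mu_i/x_2$, the function $\mu_i(\cdot,t)$ is a probability density and
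\begin{equation}
\label{push}
\int\!\rmd x\,f(x)\,\mu_i(x,t)=\int\!\rmd x\,f(X_t(x))\,\mu_i(x,0)\,.
\end{equation}
All our estimates are made up to the time
\[
T_\eps:=\max\big\{t\in[0,1]\colon\Lambda_{i,\eps}(s)\subseteq D_i\;\;\forall\,s\in[0,t]\;\;\forall\,i\big\}\,,
\]
which is well defined and positive by the continuity of the flow. By \eqref{flow} and \eqref{ai},
\begin{equation}
\label{sup}
0\le\mu_i(x,t)\le C\eps^{-2}\qquad\forall\,t\in[0,T_\eps]\,.
\end{equation}

We denote the planar Biot--Savart kernel by $K(x):=-\frac1{2\pi}\nabla^\perp\log|x|$. It is odd, orthogonal to $x$, and has modulus $1/(2\pi|x|)$. The next lemma is proved in Appendix \ref{app:a}.

\begin{lemma}
\label{lem:1}
Uniformly for $x\ne y$ in $D_1\cup\dots\cup D_N$,
\begin{align}
\label{Sexp}
S(x,y)&=\frac{x_2}{2\pi}\log\frac1{|x-y|}+O(1)\,,\\
\label{Hexp}
\frac1{x_2}\nabla_x^\perp S(x,y)&=K(x-y)+\frac{e_1}{4\pi x_2}\log\frac1{|x-y|}+O(1)\,.
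\end{align}
\end{lemma}

\subsection{The field acting on a ring}
\label{sec:2.2}

The spreading of the $i$th ring is measured by the function
\[
w_i(x,t):=\frac1\lambda\int\!\rmd y\,\log_+\frac{|x-y|}{\eps}\,\mu_i(y,t)\,,\qquad\log_+:=\max\{\log,0\}\,.
\]
For $x\in D_i$ and $t\le T_\eps$ we have $0\le w_i\le\lambda^{-1}\log(6\rho/\eps)\le C$.

\begin{lemma}
\label{lem:2}
For $x\in D_i$ and $t\in[0,T_\eps]$,
\begin{gather}
\label{Psi}
\Psi=\frac{a_ix_2}{2\pi}(1-w_i)+O(\lambda^{-1})\,,\\
\label{dec}
u=\frac{a_i}{\lambda}K*\mu_i+b_i\,,\qquad\text{with}\quad b_i=\frac{a_i}{4\pi x_2}(1-w_i)\,e_1+O(\lambda^{-1})\,.
\end{gather}
In particular $|b_i|\le C$. Moreover, for any smooth $f=f(x,t)$ and $t\in[0,T_\eps]$,
\begin{equation}
\label{weak}
\begin{split}
\frac{\rmd}{\rmd t}\int\!\rmd x\,f\mu_i&=\int\!\rmd x\,(\partial_tf+b_i\cdot\nabla f)\,\mu_i\\
&\quad+\frac{a_i}{2\lambda}\int\!\rmd x\!\int\!\rmd y\,[\nabla f(x)-\nabla f(y)]\cdot K(x-y)\,\mu_i(x)\mu_i(y)\,,
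\end{split}
\end{equation}
where the time variable is omitted.
\end{lemma}

\begin{proof}
We insert $\omega_\eps=\lambda^{-1}\sum_ja_j\mu_j$ in \eqref{u} and apply Lemma \ref{lem:1}. The remainders contribute $O(\lambda^{-1})$, and so do the rings with $j\ne i$, because $D_i$ and $D_j$ are at a positive distance. For the $i$th ring we write
\[
\log\frac1{|x-y|}=\lambda-\log_+\frac{|x-y|}\eps+\log_+\frac\eps{|x-y|}\,.
\]
The last term has Lebesgue integral $\pi\eps^2/2$, so its integral against $\mu_i$ is $O(1)$ by \eqref{sup}. Hence
\[
\frac1\lambda\int\!\rmd y\,\log\frac1{|x-y|}\,\mu_i(y,t)=1-w_i(x,t)+O(\lambda^{-1})\,,
\]
which gives \eqref{Psi} and \eqref{dec}. By \eqref{push}, the left-hand side of \eqref{weak} equals $\int\!\rmd x\,(\partial_tf+u\cdot\nabla f)\mu_i$. We substitute \eqref{dec} and symmetrize the term containing the odd kernel $K$. This is allowed because $K$ is locally integrable and $\mu_i$ is bounded with compact support.
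\end{proof}

The two propositions below are proved in Section \ref{sec:3}, independently of each other.

\begin{proposition}
\label{prop:1}
There is $T_0>0$ such that $T_\eps\ge T_0$ for all $\eps\in(0,\eps_R]$.
\end{proposition}

\begin{proposition}
\label{prop:2}
For all $\eps\in(0,\eps_R]$ and $t\in[0,T_\eps]$,
\[
J_i(t):=\int\!\rmd x\,|x-\zeta^i(t)|^2\mu_i(x,t)\le\frac C\lambda\,.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:1}}
\label{sec:2.3}

Since $|\zeta^i-\zeta^j|>2R$ for $i\ne j$, we can choose $T_R\in(0,T_0]$ so small that, for $t\le T_R$, the disks $\Sigma(\zeta^i(t)|R)$ are pairwise disjoint and $|\zeta^i(t)-\zeta^i|<\rho$ for all $i$. For such $t$, Proposition \ref{prop:1} gives
\[
\Lambda_{i,\eps}(t)\subseteq D_i\subset\Sigma(\zeta^i(t)|4\rho)\subseteq\Sigma(\zeta^i(t)|R)\,,
\]
which is item (1). For item (2) we take $\zeta^{i,\eps}(t)=\zeta^i(t)$ and $R_\eps=\lambda^{-1/4}$. By Chebyshev's inequality and Proposition \ref{prop:2},
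\[
\bigg|a_i-\lambda\int_{\Sigma(\zeta^i(t)|R_\eps)}\!\rmd x\,\omega_{i,\eps}(x,t)\bigg|\le\frac{|a_i|J_i(t)}{R_\eps^2}\le\frac{C}{\sqrt\lambda}\,,
\]
which tends to zero, uniformly for $t\in[0,T_R]$.
\qed

\section{Proof of Propositions \ref{prop:1} and \ref{prop:2}}
\label{sec:3}

We apply Eq.~\eqref{weak} to three test functions: a hyperbolic cosine, the coordinate $x_2$, and $|x-\zeta^i(t)|^2$.

\begin{proof}[Proof of Proposition \ref{prop:1}]
We first bound the vorticity outside $\Sigma(\zeta^i|\rho)$. Let
\[
\phi(x):=\cosh(\kappa|x-\zeta^i|)\,,\qquad\kappa:=\frac{3\lambda}\rho\,,\qquad\Phi(t):=\int\!\rmd x\,\phi(x)\,\mu_i(x,t)\,.
\]
The function $\phi$ is smooth and $|\nabla\phi|\le\kappa\phi$. With $s=|x-\zeta^i|$, the eigenvalues of its Hessian are $\kappa^2\cosh(\kappa s)$ and $\kappa\sinh(\kappa s)/s$, and both lie in $[0,\kappa^2\phi]$. In particular $\phi$ is convex, so it is at most $\phi(x)+\phi(y)$ on the segment joining $x$ to $y$. Therefore
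\[
\big|[\nabla\phi(x)-\nabla\phi(y)]\cdot K(x-y)\big|\le\frac{\kappa^2}{2\pi}\,[\phi(x)+\phi(y)]\,.
\]
By \eqref{weak}, there is $C_1\ge1$, independent of $\eps$ and $i$, such that
\begin{equation}
\label{key}
\dot\Phi(t)\le\Big(C\kappa+\frac{|a_i|\kappa^2}{2\pi\lambda}\Big)\Phi(t)\le C_1\lambda\,\Phi(t)\qquad\forall\,t\in[0,T_\eps]\,.
\end{equation}
Initially, $\Phi(0)\le\cosh(\kappa\eps)\le\cosh(3/\rho)$. For $t\le\min\{T_\eps,1/C_1\}$ we thus have $\Phi(t)\le Ce^\lambda=C\eps^{-1}$. Since $\phi\ge\frac12e^{3\lambda}=\frac12\eps^{-3}$ outside $\Sigma(\zeta^i|\rho)$, it follows that
\begin{equation}
\label{tail}
\int_{|y-\zeta^i|\ge\rho}\!\rmd y\,\mu_i(y,t)\le C\eps^2\qquad\forall\,t\le\min\{T_\eps,1/C_1\}\,.
\end{equation}

We next bound the velocity, at the same times, in the annulus $2\rho\le|x-\zeta^i|\le3\rho$. For $x$ in this annulus, we consider separately the points $y\in\Sigma(\zeta^i|\rho)$, the points $y\in\Sigma(x|\eps^2)$, and the remaining ones. Using \eqref{sup} for the second set and \eqref{tail} for the third, we get
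\[
\int\!\rmd y\,\frac{\mu_i(y,t)}{|x-y|}\le\frac1\rho+\frac C{\eps^2}\,2\pi\eps^2+\frac1{\eps^2}\,C\eps^2\le C\,.
\]
By \eqref{dec}, we conclude that $|u(x,t)|\le C_2$ in the annulus, with $C_2$ independent of $\eps$ and $i$.

Set $T_0:=\min\{1/C_1,\rho/C_2\}\le1$ and suppose that $T_\eps<T_0$. By the maximality of $T_\eps$ and compactness, for some $i$ a trajectory starting in $\Lambda_{i,\eps}(0)\subset\Sigma(\zeta^i|\rho)$ stays in $D_i$ during $[0,T_\eps]$ and lies on $\partial D_i$ at time $T_\eps$. It has crossed the annulus, whose width is $\rho$, with speed at most $C_2$. Hence $T_\eps\ge\rho/C_2\ge T_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2}]
Let $t\in[0,T_\eps]$, and recall that $T_\eps\le1$. We first show that $w_i$ is small on average. The quantity $E:=\int\!\rmd x\,\Psi\,\omega_\eps$, which is proportional to the kinetic energy, is constant in time (see Appendix \ref{app:a}). By \eqref{Psi},
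\begin{equation}
\label{en}
2\pi\lambda E=\sum_ia_i^2\int\!\rmd x\,x_2\,\mu_i-\sum_ia_i^2\int\!\rmd x\,x_2\,w_i\,\mu_i+O(\lambda^{-1})\,.
\end{equation}
Take $f=x_2$ in \eqref{weak}. The double integral vanishes because $\nabla f$ is constant, and the second component of $b_i$ is $O(\lambda^{-1})$. The first sum in \eqref{en} therefore changes by $O(\lambda^{-1})$ during $[0,T_\eps]$. Since $E$ is constant, the same is true of the second sum. At time zero the second sum is $O(\lambda^{-1})$, because $\Lambda_{i,\eps}(0)$ has diameter at most $2\eps$, so that $w_i\le\lambda^{-1}\log2$ on this set. Hence it is $O(\lambda^{-1})$ throughout $[0,T_\eps]$. All its terms are non-negative and $x_2\ge\rho$ on $D_i$, so that, for each $i$,
\begin{equation}
\label{wsmall}
\int\!\rmd x\,w_i(x,t)\,\mu_i(x,t)\le\frac C\lambda\,.
\end{equation}

Now take $f=|x-\zeta^i(t)|^2$ in \eqref{weak}. The double integral vanishes again, because $\nabla f(x)-\nabla f(y)=2(x-y)$ is orthogonal to $K(x-y)$. Thus
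\[
\dot J_i=2\int\!\rmd x\,(x-\zeta^i(t))\cdot(b_i-v_ie_1)\,\mu_i\,.
\]
By \eqref{dec} and the definition of $v_i$, on $D_i$ we have
\[
|b_i-v_ie_1|\le C\big(|x_2-r_i|+w_i+\lambda^{-1}\big)\,,\qquad|x_2-r_i|\le|x-\zeta^i(t)|\le C\,.
\]
Together with \eqref{wsmall}, these bounds give $\dot J_i\le CJ_i+C/\lambda$. Since $J_i(0)\le\eps^2\le1/\lambda$, Gronwall's lemma completes the proof.
\end{proof}

\begin{remark}
\label{rem:1}
The proof in \cite{BuM} gives item (2) with $R_\eps=\sqrt\eps$, although this is not part of the statement. The same radius follows from \eqref{wsmall}. Indeed, for each $t\le T_R$ there is a point $q\in D_i$ with $w_i(q,t)\le C/\lambda$, and Chebyshev's inequality gives
\[
\int_{|y-q|\ge\sigma\eps}\!\rmd y\,\mu_i(y,t)\le\frac C{\log\sigma}\qquad\forall\,\sigma>1\,.
\]
With $\sigma=\eps^{-1/2}$, the mass of $\mu_i$ outside $\Sigma(q|\sqrt\eps)$ is at most $C/\lambda$. For small $\eps$, Proposition \ref{prop:2} then forces $|q-\zeta^i(t)|\le C\lambda^{-1/2}$, so we may take $\zeta^{i,\eps}(t)=q$.
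\end{remark}

\section{Related problems}
\label{sec:4}

The restriction to short times comes from Proposition \ref{prop:1}. The proof of Proposition \ref{prop:2} works on any bounded time interval during which the supports stay in fixed disjoint compact subsets of $\Pi$. One should not expect item (1) to hold for arbitrarily long times. The core of a ring has speed of order one, while the fluid away from the cores is almost at rest, so any vorticity that separates from a core is left behind. For a single ring with a sufficiently spread initial vorticity, the formation of such a tail is proved in \cite{GJZ}.

The long time result of \cite{BCM22} avoids this obstruction by confining only the radial coordinate. In the leapfrogging regime of \cite{DHLM}, the distance between the rings vanishes with $\eps$. Neither result is covered by the estimates above. It would be interesting to know whether suitable exponential moments can replace the iterations there as well.

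\appendix

\section{Proof of some technical results}
\label{app:a}

The expansion in Lemma \ref{lem:1} is classical; see \cite{FS} for sharper versions. The comparison with $\cos(\theta/2)$ used below also appears in \cite{Mar99,BuM}.

\begin{proof}[Proof of Lemma \ref{lem:1}]
Let $s:=|x-y|/\sqrt{x_2y_2}$ and $\tau:=2\sin(\theta/2)$, so that $\tau^2=2(1-\cos\theta)$ and $\rmd\tau=\cos(\theta/2)\,\rmd\theta$. Then $S(x,y)=\frac1{2\pi}\sqrt{x_2y_2}\,F(s)$, where
\[
F(s):=\int_0^\pi\!\rmd\theta\,\frac{\cos\theta}{\sqrt{s^2+\tau^2}}=\int_0^2\frac{\rmd\tau}{\sqrt{s^2+\tau^2}}-\int_0^\pi\!\rmd\theta\,\frac{\cos(\theta/2)-\cos\theta}{\sqrt{s^2+\tau^2}}\,.
\]
The first integral on the right equals $\log(2+\sqrt{4+s^2})-\log s$. In the second one the numerator lies between $0$ and $1-\cos\theta=\tau^2/2$, so the integrand and its derivative in $s$ are bounded by $1$ in absolute value. Hence $F(s)=-\log s+g(s)$, where $g$ and $g'$ are bounded on bounded subsets of $(0,\infty)$.

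For $x\ne y$ in $D_1\cup\dots\cup D_N$, both $s$ and $\nabla_xs$ are bounded. Therefore
\[
S(x,y)=\frac{\sqrt{x_2y_2}}{2\pi}\log\frac1{|x-y|}+h(x,y)\,,\qquad h:=\frac{\sqrt{x_2y_2}}{2\pi}\Big[g(s)+\frac12\log(x_2y_2)\Big]\,,
\]
with $h$ and $\nabla_xh$ bounded. Differentiating, we find
\[
\frac1{x_2}\nabla_x^\perp S(x,y)=\sqrt{\frac{y_2}{x_2}}\,\bigg[K(x-y)+\frac{e_1}{4\pi x_2}\log\frac1{|x-y|}\bigg]+O(1)\,.
\]
Since $\sqrt{y_2/x_2}=1+O(|x-y|)$, the last two displays imply \eqref{Sexp} and \eqref{Hexp}.
\end{proof}

\begin{proof}[Conservation of the energy on the interval $0\le t\le T_\eps$]
By \eqref{push},
\[
E(t)=\int\!\rmd x\!\int\!\rmd y\,S(X_t(x),X_t(y))\,\omega_\eps(x,0)\,\omega_\eps(y,0)\,.
\]
Distinct trajectories never meet, so for $x\ne y$ the integrand is continuously differentiable in $t$. The kernel $S$ is symmetric, and $|\nabla_xS(x,y)|\le C/|x-y|$ on the supports by \eqref{Hexp}. Moreover, for fixed $\eps$, both $u$ and $\omega_\eps$ are bounded there. We may thus apply Fubini's theorem to the time derivative of the integrand, and obtain
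\[
E(t)-E(0)=2\int_0^t\!\rmd t'\!\int\!\rmd x\,\omega_\eps(x,t')\,u(x,t')\cdot\nabla\Psi(x,t')\,.
\]
The right-hand side vanishes because $u\cdot\nabla\Psi=0$ by \eqref{u}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM00} D. Benedetto, E. Caglioti, C. Marchioro: On the motion of a vortex ring with a sharply concentrated vorticity. Math. Methods Appl. Sci. \textbf{23} (2000), 147--168.

\bibitem{BCM22} P. Butt\`a, G. Cavallaro, C. Marchioro: Global time evolution of concentrated vortex rings. Z. Angew. Math. Phys. \textbf{73} (2022); arXiv:2102.07807.

\bibitem{BCM25} P. Butt\`a, G. Cavallaro, C. Marchioro: Leapfrogging vortex rings as scaling limit of Euler equations. SIAM J. Math. Anal. \textbf{57} (2025); arXiv:2310.00732.

\bibitem{BuM} P. Butt\`a, C. Marchioro: Time evolution of concentrated vortex rings. J. Math. Fluid Mech. \textbf{22} (2020); arXiv:1904.04785.

\bibitem{CFW} D. Cao, J. Fan, G. Wang: An improved bound on the support diameter of nonnegative planar Euler vorticity. Preprint, arXiv:2609.16869.

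\bibitem{Dan} R. Danchin: Axisymmetric incompressible flows with bounded vorticity. Russian Math. Surveys \textbf{62} (2007), 475--496.

\bibitem{DHLM} M. Donati, L.E. Hientzsch, C. Lacave, E. Miot: On the dynamics of leapfrogging vortex rings. Preprint, arXiv:2503.21604.

\bibitem{FS} H. Feng, V. \v{S}ver\'ak: On the Cauchy problem for axi-symmetric vortex rings. Arch. Ration. Mech. Anal. \textbf{215} (2015), 89--123.

\bibitem{Fr70} L.E. Fraenkel: On steady vortex rings of small cross-section in an ideal fluid. Proc. Roy. Soc. London Ser. A \textbf{316} (1970), 29--62.

\bibitem{GJZ} D. Guo, I.-J. Jeong, L. Zhao: Global dynamics of a single vortex ring. Preprint, arXiv:2602.20131.

\bibitem{HLM} L.E. Hientzsch, C. Lacave, E. Miot: Dynamics of several point vortices for the lake equations. arXiv:2207.14680.

\bibitem{ISG} D. Iftimie, T.C. Sideris, P. Gamblin: On the evolution of compactly supported planar vorticity. Comm. Partial Differential Equations \textbf{24} (1999), 1709--1730.

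\bibitem{Mar94} C. Marchioro: Bounds on the growth of the support of a vortex patch. Comm. Math. Phys. \textbf{164} (1994), 507--524.

\bibitem{Mar99} C. Marchioro: Large smoke rings with concentrated vorticity. J. Math. Phys. \textbf{40} (1999), 869--883.

\bibitem{MaP93} C. Marchioro, M. Pulvirenti: Vortices and localization in Euler flows. Comm. Math. Phys. \textbf{154} (1993), 49--61.

\bibitem{Tur} B. Turkington: On the evolution of a concentrated vortex in an ideal fluid. Arch. Ration. Mech. Anal. \textbf{97} (1987), 75--87.

\bibitem{UY} M.R. Ukhovskii, V.I. Yudovich: Axially symmetric flows of ideal and viscous fluids filling the whole space. J. Appl. Math. Mech. \textbf{32} (1968), 52--61.

\end{thebibliography}

\end{document}
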